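\documentclass[reprint,prb,amsmath,amssymb,aps]{revtex4-2}
\newcommand{\vex}[1]{\mathbf{#1}}
\newcommand{\kb}{\mathbf{k}}
\newcommand{\bh}{\hat{\mathbf{b}}}
\newcommand{\kap}{\boldsymbol{\kappa}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ww}{\omega}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Quantum Fisher information reveals the pre-quench topology of a $p+ip$ superfluid in all three dynamical phases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quantum Fisher information (QFI) of the particle number in a subsystem was recently proposed as a probe of the topology that a two-dimensional $p+ip$ superfluid had before an interaction quench. The proposed signature, the sign of the QFI spectrum at a continuum edge, applies to only part of dynamical phase II and rests on a choice of the precession phases of the Anderson pseudospins. We give a signature with neither restriction. Starting from the known long-time form of the mean-field dynamics, we derive the QFI when the time $t$ and the subsystem size $L_A$ are large at fixed $\tau=t/L_A$. The result is independent of the precession phases and has the same form in phases I, II and III. Its large-$\tau$ expansion contains a term $\tau^{-6}\ln\tau$, whose coefficient we find in closed form. For any subsystem shape, this coefficient is positive if the quench crossed the equilibrium topological transition and negative if it did not, which fixes the pre-quench winding number. The same scaling function gives the post-quench winding number throughout phase II. We also obtain the edge spectrum of an arbitrary finite subsystem to first order in the quench amplitude. Its sign reverses with the direction of the quench and, for a trivial initial state, with the subsystem size. The edge sign alone is therefore not a topological marker, but for weak quenches the relative sign between a large and a small subsystem is.
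\end{abstract}

\maketitle

\section{Introduction}

The quantum Fisher information (QFI) measures how quickly a state changes under the unitary flow generated by an observable~\cite{BC}. It limits the precision of phase estimation, certifies multipartite entanglement~\cite{RMP}, and is related to measurable response functions~\cite{Hauke}. These properties have made it a common diagnostic of many-body states, in equilibrium and after a quench~\cite{Pappalardi,Ferro}. Topological phases are a difficult target, because the generators that detect them are often nonlocal operators designed for the purpose~\cite{Pezze}.

The two-dimensional $p+ip$ superfluid is a natural place to ask how much a simple generator can do. Its ground state is topological in the BCS regime and trivial in the BEC regime~\cite{Read}. After a sudden change of the coupling, the order parameter dies out (phase I), settles to a constant modulus (phase II), or keeps oscillating (phase III)~\cite{PRB,PRL}. Two winding numbers must then be distinguished. The pseudospin winding number $Q$ is conserved and records the topology before the quench. The winding number $W$ describes the asymptotic quasiparticle Hamiltonian. In phase II, both leave traces in radio-frequency spectra~\cite{PRB,PRA}.

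Varrone and Liao~\cite{VL} recently studied the QFI of the particle number in a large subsystem and found a different Fourier spectrum in each dynamical phase. They also proposed a topological signature. In the part of phase II where the quasiparticle energy is smallest at zero momentum, their spectrum just above the continuum edge is positive for $Q=1$ and negative for $Q=0$. This signature has three limitations. It says nothing about phase I, phase III, or the rest of phase II, where the edge is a van Hove singularity. It is obtained by setting the relative phase $\Gamma_k$ of the two quasiparticle amplitudes to zero. Finally, its fate for a finite subsystem was left open.

In this paper, we show that the QFI of the same generator determines $Q$ in all three phases, whatever the value of $\Gamma_k$. We let the subsystem size grow in proportion to the time. The QFI density then approaches a scaling function, which resolves the excited pairs by their velocity. Pairs near zero momentum produce a logarithm in the tail of this function, and its sign gives $Q$ [Eq.~(\ref{eq:main})]. The scaling function also gives $W$ everywhere in phase II. We then return to the continuum edge and solve the self-consistent linear response for a subsystem of any size and shape. The sign rule of Ref.~\cite{VL} turns out to hold for weak quenches toward weaker coupling, and to be reversed for weak quenches toward stronger coupling.

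Several ingredients come from earlier work. The long-time solution, the determination of the Cooper-pair distribution from the Lax vector, and the topological meaning of the zeros of this distribution are due to Refs.~\cite{PRB,PRL,PRA}, which build on Ref.~\cite{YTA}. Our scaling function has the form expected from the quasiparticle picture~\cite{CC}, which has been applied to charge fluctuations and to two-dimensional free fermions~\cite{Parez,Yamashika}. Here we derive it for a self-consistent, time-dependent pairing field. The linear analysis follows its $s$-wave counterpart~\cite{VK,YDGF}.

Section~\ref{sec:background} defines the model and states what we take from the known long-time solution. Section~\ref{sec:results} contains the results, and Sec.~\ref{sec:conclusion} discusses their scope. The appendices complete the derivations.

\section{Background}\label{sec:background}

\subsection{Quantum Fisher information}

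For a pure state, the QFI of the particle number $N_A$ in a bounded region $A$ of area $V_A$ is $F_A=4(\langle N_A^2\rangle-\langle N_A\rangle^2)$. As in Ref.~\cite{VL}, we take the thermodynamic limit first, neglect pair breaking, and evaluate $F_A$ in the mean-field BCS state. This state is specified by the pseudospins $s^z_\kb=\langle c^\dagger_\kb c_\kb\rangle-\frac12$ and $s^-_\kb=s^x_\kb-is^y_\kb=\langle c_{-\kb}c_\kb\rangle$, which have length $\frac12$. Wick's theorem gives~\cite{VL}
\begin{equation}\label{eq:FS}
\begin{aligned}
F_A&=4\int_{\vex q}|\chi_A(\vex q)|^2S(\vex q,t),\\
S(\vex q,t)&=\int_\kb\Big[\tfrac14+\vex s_\kb\cdot \mathsf M\,\vex s_{\kb+\vex q}\Big].
\end{aligned}
\end{equation}
Here $\int_\kb=\int d^2k/(2\pi)^2$, $\mathsf M=\mathrm{diag}(1,1,-1)$, and $\chi_A(\vex q)=\int_Ad^2r\,e^{-i\vex q\cdot\vex r}$. We keep the polar phase of $s^-_\kb$, so that $\vex s_\kb$ is smooth at $\kb=0$.

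\subsection{Quenched $p+ip$ superfluid}

\subsubsection{Model and dynamical phases}

We set the fermion mass to one and write $\eps=k^2$. Modes with $\eps>\Lambda$ are empty and do not take part in the pairing. Inside the disk $k^2<\Lambda$, the equations of motion are~\cite{PRB}
\begin{equation}\label{eq:EOM}
\begin{gathered}
\dot{\vex s}_\kb=\vex h_\kb\times\vex s_\kb,\qquad h^z_\kb=\eps,\\
h^x_\kb-ih^y_\kb=2(k_x-ik_y)\Delta(t),\\
\Delta(t)=-g_f\int_0^\Lambda d\eps\,\sqrt\eps\,s^-(\eps,t).
\end{gathered}
\end{equation}
The density of states is absorbed into the post-quench coupling $g_f>0$. We denote by $\vex s(\eps,t)$ the pseudospin at $\kb=(\sqrt\eps,0)$, from which all others follow by rotation about $\hat z$. Integrals over $\eps$ always run from $0$ to $\Lambda$.

The initial state is the ground state at coupling $g_i$,
\begin{equation}\label{eq:init}
\vex s(\eps,0)=-\frac{(\Delta_i\sqrt\eps,\,0,\,\xi_i)}{2E_i},\qquad
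\frac1{g_i}=\int\frac{\eps\,d\eps}{2E_i},
\end{equation}
where $\Delta_i>0$, $\xi_i=\eps/2-\mu_i$ and $E_i=(\xi_i^2+\Delta_i^2\eps)^{1/2}$. The quench amplitude
\begin{equation}
\beta=1/g_f-1/g_i\neq0
\end{equation}
is positive for a quench toward weaker coupling. We will often need the function
\begin{equation}\label{eq:I}
I(u)=\int\frac{\eps\,d\eps}{E_i(\eps)(\eps-u)}.
\end{equation}

The dynamics conserves the square $\vex L^2(u)$ of a Lax vector (Appendix~\ref{app:gamma}). When this function has $d=0$, $1$ or $2$ pairs of isolated roots, the quench belongs to phase I, II or III, and $\Delta(t)$ approaches the order parameter of a reduced solution with $d$ collective spins~\cite{PRB}. In phase II, the latter has constant modulus $\Delta_\infty$ and rotates at frequency $2\mu_\infty$.

\subsubsection{Pseudospin dynamics}\label{sec:input}

At long times, each pseudospin precesses about an axis $\bh_\kb(t)$, the normalized Lax vector of the reduced solution,
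\begin{equation}\label{eq:axis}
\hat b^z=\frac{p_z(\eps,t)}{\sqrt{D(\eps)}},\qquad
\hat b^x-i\hat b^y=\frac{(k_x-ik_y)\,p_-(\eps,t)}{\sqrt{D(\eps)}}.
\end{equation}
Here $p_z$ and $p_-$ are polynomials in $\eps$ of degrees $d$ and $d-1$. The polynomial $D$ is time independent and vanishes at the isolated roots. In phase I, $\bh=\hat z$. In phase II, $p_z=\xi_\infty$, $p_-$ is the asymptotic order parameter, and $D=E_\infty^2$, where $\xi_\infty$ and $E_\infty$ are built from $\mu_\infty$ and $\Delta_\infty$. In phase III, $\bh$ is periodic in time up to a rotation about $\hat z$.

Let $\mathcal R_\kb(t)$ be the rotation generated by the exact field $\vex h_\kb(t)$, so that $\vex s_\kb(t)=\mathcal R_\kb(t)\vex s_\kb(0)$. We use two properties of the long-time solution of Refs.~\cite{PRB,PRA}.

(i) The difference between $\Delta(t)$ and the reduced order parameter tends to zero. We allow the global phase and the time origin of the reduced solution to drift, at rates that vanish as $t\to\infty$. It follows that $\boldsymbol\delta_\kb=\partial_t\bh_\kb-\vex h_\kb\times\bh_\kb$ and its $\kb$ gradient tend to zero uniformly.

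(ii) The limit $\hat{\vex m}_\kb=\lim_{t\to\infty}\mathcal R_\kb^{-1}(t)\bh_\kb(t)$ exists for almost every $\kb$.

Property (ii) expresses that the coherence factors approach a fixed superposition of the two asymptotic Bogoliubov--de Gennes solutions, as in Eq.~(1.8) of Ref.~\cite{PRA}. It places no condition on $\Gamma_k$. Both properties are also inputs of Ref.~\cite{VL}, and we do not rederive them.

The Cooper-pair distribution, the quasiparticle charge, and the relative velocity of the two members of a pair are
\begin{equation}\label{eq:defs}
\begin{gathered}
\gamma_k=2\,\vex s_\kb(0)\cdot\hat{\vex m}_\kb,\qquad \eta_k=\hat b^z_\kb,\\
\vex v_\kb=\overline{\sum\nolimits_j\hat b^j_\kb\,\nabla_\kb h^j_\kb}=v(k)\,\hat\kb,
\end{gathered}
\end{equation}
where the bar denotes the long-time average. Equation~(\ref{eq:axis}) gives
\begin{equation}\label{eq:v}
v(k)=2k\;\overline{p_z+\re(\Delta^*p_-)}\,\big/\sqrt{D}.
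\end{equation}
Thus $v=2k$ in phase I and $v=2\,dE_\infty/dk$ in phase II. In every phase, $v$ is an odd analytic function of $k$ with finitely many zeros. Likewise, $\eta$ is analytic in $\eps$, with $\eta^2=1$ at $\eps=0$.

We exclude the transition lines of the phase diagram. That is, we assume $\mu_i\ne0$, $D>0$ on $[0,\Lambda]$, and $\vex L^2(\eps+i0)\neq0$ on $[0,\Lambda)$. We also take the cutoff large enough that $v(\sqrt\Lambda)\ne0$ and $\Lambda>2\mu_\infty$.

\subsubsection{Topological characterization}

The pseudospin at $\kb=0$ does not move, and its direction fixes the pre-quench winding number,
\begin{equation}
\sigma\equiv2Q-1=2s^z(0,t)=\sgn\mu_i.
\end{equation}
In phase II, $W=1$ for $\mu_\infty>0$ and $W=0$ for $\mu_\infty<0$~\cite{PRB}. We will also need the conserved quantity
\begin{equation}\label{eq:Z0}
Z_0=\frac1{2g_f}+\int d\eps\,s^z=\frac1{2g_f}-\frac\Lambda2+4\pi n,
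\end{equation}
where $n$ is the density. It is known without any information on the initial pairing. We may evaluate it in the ground state at coupling $g_f$ and density $n$, with chemical potential $\mu_f$. The gap equation then gives $Z_0=\frac12\mu_f\int d\eps/E_f$, so $\sgn Z_0=\sgn\mu_f$. Since $Z_0^2=\vex L^2(0)$, it is nonzero under our assumptions.

\section{Results: topology from the QFI}\label{sec:results}

\subsection{QFI in the ballistic limit}\label{sec:ballistic}

Let $A=L_AA_1$, where $A_1$ is a fixed bounded shape, and let
\begin{equation}
w(\vex x)=|A_1\cap(A_1+\vex x)|\,/\,|A_1|
\end{equation}
be its normalized overlap with a translate of itself. We claim that $F_A/V_A-f(\tau)\to0$ as $t,L_A\to\infty$ at fixed $\tau=t/L_A$, where
\begin{equation}\label{eq:f}
\begin{aligned}
f(\tau)&=f_\infty+\int_\kb(1-\gamma_k^2)\,\eta_k^2\,w(\tau\vex v_\kb),\\
f_\infty&=\int_\kb\big[1+\gamma_k^2(1-2\eta_k^2)\big].
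\end{aligned}
\end{equation}
The integrals run over the disk $k^2<\Lambda$. In phase III, $f$ also depends periodically on $t$ through $\eta_k$.

To derive Eq.~(\ref{eq:f}), we write $\vex s_\kb=\frac12\gamma_k\bh_\kb+\vex s_\perp+o(1)$, with $|\vex s_\perp|^2=(1-\gamma_k^2)/4$. Appendix~\ref{app:transport} establishes two facts. First, for fixed $\kap$, the pseudospin at $\kb+\kap/t$ is the one at $\kb$ rotated about $\bh_\kb$ by the angle $\vartheta=\kap\cdot\vex v_\kb$, up to $o(1)$. Second, the first and second harmonics of the precession angle vanish upon integration over $\kb$. We may therefore average the integrand of $S(\kap/t,t)$ over the direction of $\vex s_\perp$.

The longitudinal part contributes $\frac14\gamma^2\,\bh\cdot\mathsf M\bh=\frac14\gamma^2(1-2\eta^2)$. The trace of $\mathsf M$ in the plane orthogonal to $\bh$ is $2\eta^2$, so the transverse part contributes $|\vex s_\perp|^2\eta^2\cos\vartheta$. Hence
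\begin{equation}\label{eq:Slim}
4S(\kap/t,t)=f_\infty+\int_\kb(1-\gamma_k^2)\eta_k^2\cos(\kap\cdot\vex v_\kb)+o(1).
\end{equation}
Now substitute $\vex q=\vex p/L_A=\tau\vex p/t$ in Eq.~(\ref{eq:FS}). The weight $|\chi_{A_1}(\vex p)|^2/[(2\pi)^2|A_1|]$ is a probability density whose Fourier transform is $w$. Since $S$ is uniformly bounded, dominated convergence gives Eq.~(\ref{eq:f}).

The phases $\Gamma_k$ have dropped out, and so has the manner in which $\Delta(t)$ approaches its asymptote. The value $f(0)$ reproduces the time-independent QFI density of Ref.~\cite{VL} in phases I and II. The combination
\begin{equation}
2f_\infty-f(0)=\int_\kb(1+\gamma_k^2)(1-\eta_k^2)
\end{equation}
vanishes only in phase I. The dependence on $\tau$ is a purely nonequilibrium effect, since $\gamma_k^2=1$ in a ground state.

\subsection{Pre-quench topology in phases I, II and III}\label{sec:Q}

Equation~(\ref{eq:f}) contains only $\gamma_k^2$, so it may seem to have lost the sign that carries the topology. However, the self-consistency condition transfers this sign to the shape of $\gamma_k^2$ near $k=0$.

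In all three phases, conservation of $\vex L^2$ implies (Appendix~\ref{app:gamma})
\begin{equation}\label{eq:gamma}
1-\gamma^2=\frac{\beta^2\Delta_i^2\,\eps/E_i^2}{(\xi_iI_P-\beta)^2+\Delta_i^2\eps I_P^2+\pi^2\eps^2\gamma^2},
\end{equation}
where $I_P=\re I(\eps+i0)$. Moreover, $\gamma^2$ is real analytic on $0<\eps<\Lambda$, and $2Z_0=\beta+\mu_iI(0)$.

Writing $I(u)=I(0)+u\int d\eps/[E_i(\eps-u)]$ and using $E_i(0)=|\mu_i|$, we find
\begin{equation}
I_P=I(0)-\frac{\eps\ln\eps}{|\mu_i|}+\mathrm{const}\times\eps+O(\eps^2\ln\eps).
\end{equation}
Multiplication by $\xi_i=-\mu_i+\eps/2$ produces the factor $\sigma=\mu_i/|\mu_i|$, so that $\xi_iI_P-\beta=-2Z_0+\sigma\eps\ln\eps+O(\eps)$. Equation~(\ref{eq:gamma}) becomes
\begin{equation}\label{eq:small}
1-\gamma^2=C\eps\Big[1+\frac{\sigma}{Z_0}\,\eps\ln\eps+a_1\eps+O(\eps^2\ln^2\!\eps)\Big],
\end{equation}
with $C=\beta^2\Delta_i^2/(4\mu_i^2Z_0^2)>0$ and a constant $a_1$. The logarithm is the threshold singularity of pair scattering in the medium. Its sign is set by the Pauli factor at $\kb=0$, which depends on whether that mode is occupied.

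We now expand $f(\tau)$ at large $\tau$. Let $\bar w(x)$ be the angular average of $w$, and define $M_a=\int_0^\infty x^{a-1}\bar w(x)\,dx>0$. Then
\begin{equation}
f(\tau)-f_\infty=\int\frac{d\eps}{4\pi}\,(1-\gamma^2)\,\eta^2\,\bar w(\tau|v|).
\end{equation}
Since $\bar w$ has compact support, only small neighborhoods of the zeros of $v$ contribute. We first treat the generic case, in which these zeros are simple.

Near a zero at $k>0$, we use $v$ as the integration variable. The weight multiplying $\bar w(\tau|v|)$ is analytic in $v$, and only its even Taylor coefficients survive the integration. Such a zero therefore contributes only odd powers of $1/\tau$. This covers the van Hove point of phase II and the extrema of the Floquet bands of phase III.

Near $k=0$, we set $\alpha=|v'(0)|$ and use $y=|v|/\alpha=k+O(k^3)$. By Eq.~(\ref{eq:small}), this region contributes
\begin{equation}\label{eq:zero}
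\frac{C}{2\pi}\int_0^\infty\! dy\,\Big[y^3+\frac{2\sigma}{Z_0}y^5\ln y+a_2y^5\Big]\bar w(\alpha\tau y),
\end{equation}
with a coefficient $a_2$ independent of $y$ and an error $O(\tau^{-8}\ln^2\tau)$. Rescaling $y$ and adding all contributions, we obtain
\begin{equation}\label{eq:expansion}
f(\tau)=f_\infty+\!\!\sum_{a=1,3,4,5,6}\frac{c_a}{\tau^a}+c_{\log}\frac{\ln\tau}{\tau^6}+O(\tau^{-7}),
\end{equation}
where $c_4=CM_4/(2\pi\alpha^4)$ and
\begin{equation}\label{eq:main}
c_{\log}=-(2Q-1)\,\frac{\beta^2\Delta_i^2\,M_6}{4\pi\mu_i^2\,\alpha^6\,Z_0^3}.
\end{equation}

This is our main result. It holds for any quench strength and any subsystem shape, and in phase III it is independent of $t$. It gives $\sgn c_{\log}=-\sgn(\mu_i\mu_f)$. The coefficient is thus positive exactly when the quench has crossed the equilibrium topological transition. Because $\sgn\mu_f$ is known from Eq.~(\ref{eq:Z0}), this determines $Q$.

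The parameters $\beta$, $\Delta_i$ and $\mu_i$ cancel from the ratio of $c_{\log}$ to $c_4$, which leaves the quantized combination
\begin{equation}
2Q-1=-\frac{\alpha^2Z_0M_4}{2M_6}\,\frac{c_{\log}}{c_4}.
\end{equation}
Here $\alpha=2$ in phase I and $\alpha=2|\Delta_\infty^2-\mu_\infty|/|\mu_\infty|$ in phase II.

The sign can also be isolated without a fit. Let $\mathcal S$ halve the subsystem at fixed $t$, so that $\mathcal Sf(\tau)=f(2\tau)$. The operator $1-2^a\mathcal S$ annihilates $\tau^{-a}$, and $1-2^6\mathcal S$ maps $\tau^{-6}\ln\tau$ to $-\tau^{-6}\ln2$. Therefore
\begin{equation}\label{eq:filter}
\prod_{a=0,1,3,4,5,6}\!\!(1-2^a\mathcal S)\,f(\tau)=-\frac{N_0\,c_{\log}}{\tau^6}+O(\tau^{-7}),
\end{equation}
with $N_0=\ln2\prod_{a=0,1,3,4,5}(1-2^{a-6})>0$. The left side is a fixed linear combination of the QFI densities of seven subsystems at one instant. At large $\tau$, its sign is $(2Q-1)\sgn\mu_f$.

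Degenerate zeros of $v$, such as the one on the line $\mu_\infty=\Delta_\infty^2$, do not change the sign rule. A zero of order $l$ at $k>0$ yields powers of $\tau^{-1/l}$ and no logarithm. If $|v|\simeq\alpha k^l$ at the origin, we use $y=(|v|/\alpha)^{1/l}$ and replace $\bar w(\alpha\tau y)$ by $\bar w(\alpha\tau y^l)$ in Eq.~(\ref{eq:zero}). The first logarithmic term is then
\begin{equation}
-\frac{\sigma CM_{6/l}}{\pi l^2Z_0}\,\frac{\ln\tau}{(\alpha\tau)^{6/l}},
\end{equation}
which has the same sign as before.

As an example, consider the BCS-to-BCS quench ``a'' and the BEC-to-BCS quench ``b'' of Ref.~\cite{VL}. Both have van Hove edges, so the edge criterion cannot tell them apart. Equation~(\ref{eq:main}) gives $c_{\log}<0$ for the first and $c_{\log}>0$ for the second. The two values of $Q$ are separated in the same way in phase I. The phase III region of the known phase diagram~\cite{PRB} contains only initial states with $Q=1$.

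\subsection{Post-quench topology and ring patterns}\label{sec:rings}

The integrand of Eq.~(\ref{eq:f}) can be accessed directly with two disjoint patches, $A=tB$ and $A'=tB'$. Applying Eq.~(\ref{eq:f}) to $A$, $A'$ and their union gives
\begin{multline}
F_{A\cup A'}-F_A-F_{A'}\\
=2t^2\!\int d^2x\,\nu(|\vex x|)\,|B\cap(B'+\vex x)|+o(t^2),
\end{multline}
where
\begin{equation}\label{eq:nu}
\nu(x)=\sum_{k:\,|v(k)|=x}\frac{k\,(1-\gamma_k^2)\,\eta_k^2}{4\pi^2x\,|v'(k)|}.
\end{equation}
Small patches $B$ and $B'$ a distance $x$ apart thus measure $\nu(x)$. In phase II, this determines $W$ as follows.

For $\mu_\infty>\Delta_\infty^2$, the velocity has a simple zero at $k^2=2(\mu_\infty-\Delta_\infty^2)$, where $\xi_\infty=-\Delta_\infty^2\ne0$. Equation~(\ref{eq:gamma}) shows that $1-\gamma^2>0$ for all $0<\eps<\Lambda$. Hence $\nu(x)$ diverges as $1/x$ at small $x$, and $c_1>0$. In this regime $W=1$.

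For $\mu_\infty\le\Delta_\infty^2$, we put $c=\Delta_\infty^2-\mu_\infty\geq0$ and find
\begin{equation}
E_\infty^3\frac{d^2E_\infty}{dk^2}=\frac{k^6}8+\frac{3ck^4}4+\frac{3\mu_\infty^2k^2}2+c\mu_\infty^2.
\end{equation}
The velocity is strictly increasing, so the sum in Eq.~(\ref{eq:nu}) has a single term. Within $0<x<v(\sqrt\Lambda)$, the function $\nu$ vanishes only where the charge $\eta=\xi_\infty/E_\infty$ does. This happens at $k^2=2\mu_\infty$, which requires $\mu_\infty>0$, and there $v=2\Delta_\infty$.

Combining the two cases, $W=1$ if and only if $\nu$ has either a $1/x$ peak at the center or a dark ring. The ring expands at speed $2\Delta_\infty$ and is made of neutral quasiparticles, which the particle number cannot see.

When $v$ is monotonic, $Q$ also has a signature of order one. In phase I, $16\pi^2\nu(2k)=1-\gamma_k^2$. In phase II with $\mu_\infty\le\Delta_\infty^2$, Eq.~(\ref{eq:nu}) gives $1-\gamma_k^2$ once $\Delta_\infty$ and $\mu_\infty$ are known. Each ring on which this quantity reaches its upper bound $1$ marks a zero of $\gamma_k$. The number of zeros, counted with multiplicity, is odd if and only if $Q=1$ in phase I, or $Q\neq W$ in phase II~\cite{PRB,VL}. The QFI therefore measures this parity in all of phase I and in the entire region addressed by the edge criterion.

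\subsection{Continuum edge for a finite subsystem}\label{sec:edge}

We now fix an arbitrary bounded subsystem and work to first order in $\beta$. This calculation does not use properties (i) and (ii), and it includes the feedback of the oscillating order parameter on all pseudospins. We drop the subscript $i$ and assume $c=\Delta^2-\mu>0$, so that the continuum begins at $\ww=2|\mu|$.

Let $\tilde F_A(\ww)=2\int_0^\infty dt\,\cos(\ww t)\,[F_A(t)-F_A(0)]$. Appendix~\ref{app:linear} shows that, for $\ww>0$,
\begin{equation}\label{eq:spec}
\tilde F_A(\ww)=\frac{4\beta\Delta}{\ww}\,\im\frac{H(u_+)-H(u_-)}{u_+-u_-}.
\end{equation}
Here $u_\pm=-2c\pm[(\ww+i0)^2+4c^2-4\mu^2]^{1/2}$ and
\begin{equation}
H(u)=\frac1{I(u)}\int\frac{\eps\,\mathcal K_A(\eps)\,d\eps}{E(\eps)(\eps-u)}.
\end{equation}
The geometry enters through the kernel
\begin{multline}\label{eq:kernel}
\mathcal K_A(\eps)=\frac2\pi\int_Ad^2r\int_Ad^2r'\Big[\xi\,\Phi_0(\rho)\frac{J_1(k\rho)}k\\
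+\Delta\,G_0(\rho)J_0(k\rho)\Big].
\end{multline}
In this expression $\rho=|\vex r-\vex r'|$, $J_0$ and $J_1$ are Bessel functions, and $G_0$ and $\Phi_0$ are the ground-state correlators defined in Eq.~(\ref{eq:corr}).

For $\ww<2|\mu|$, the points $u_\pm$ are negative or complex conjugate, and the spectrum vanishes. Just above the edge, $u_-$ remains negative while $u_+\simeq|\mu|(\ww-2|\mu|)/c$ enters the band. There
\begin{equation}
\im H(u+i0)=\frac{\pi u}{E(u)|I|^2}\int\frac{\eps\,[\mathcal K_A(u)-\mathcal K_A(\eps)]}{E(\eps)(\eps-u)}\,d\eps.
\end{equation}
Using $u_+-u_-\to4c$, we arrive at
\begin{equation}\label{eq:edge}
\begin{gathered}
\lim_{\ww\downarrow2|\mu|}\frac{\tilde F_A(\ww)}{\ww-2|\mu|}=\frac{\pi\beta\Delta\,K_A}{2|\mu|c^2I(0)^2},\\
K_A=\int\frac{\mathcal K_A(0)-\mathcal K_A(\eps)}{E(\eps)}\,d\eps.
\end{gathered}
\end{equation}
The edge sign of any subsystem is therefore $\sgn(\beta K_A)$, where $K_A$ depends only on the initial state and the geometry.

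For a disk of growing radius, Appendix~\ref{app:linear} gives
\begin{equation}\label{eq:large}
\frac{K_A}{V_A}\to\frac{2\Delta}\pi\int\frac{d\eps}E\Big(\sigma+\frac\xi E\Big),
\end{equation}
which has the sign of $\sigma$ because $|\xi|<E$. For a subsystem small compared with $\Lambda^{-1/2}$, it gives instead
\begin{equation}\label{eq:smallA}
K_A\simeq\frac{\Delta(1+8\pi gn)}{8\pi^2g^2}\int_Ad^2r\int_Ad^2r'\,\rho^2>0.
\end{equation}

Three conclusions follow. First, the edge sign of a large subsystem is $(2Q-1)\sgn\beta$. This agrees with Ref.~\cite{VL} for $\beta>0$ and is opposite to it for $\beta<0$. Second, for $Q=0$, the coefficient $K_A$ changes sign at a finite radius, so the rule cannot extend to all sizes. Third, the ratio of the edge slopes of a large and a small disk has the sign $2Q-1$ for either direction of the quench.

The discrepancy comes from the choice $\Gamma_k=0$, which makes the leading oscillating term proportional to $\sqrt{1-\gamma_k^2}\propto|\beta|$. At any fixed time, however, the QFI is analytic in $\beta$, so its linear change must be odd. The linearized solution shows that the free precession of a pseudospin is in fact
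\begin{equation}\label{eq:phase}
\frac{\beta\Delta k}{2E^2}\,\re\frac{e^{-2iEt}}{I(\eps+i0)}.
\end{equation}
Since $\im I(\eps+i0)=\pi\eps/E\neq0$, its phase varies continuously with $k$, and it shifts by $\pi$ when the quench is reversed. Time reversal relates this phase to the one at $t\to-\infty$, but does not restrict it to $0$ or $\pi$.

\section{Conclusion and outlook}\label{sec:conclusion}

The QFI of the subsystem particle number determines the pre-quench winding number of a $p+ip$ superfluid in all three dynamical phases, and the post-quench winding number throughout phase II. This information is carried by the dependence on $t/L_A$, which is insensitive to the precession phases. The sign of the Fourier spectrum at the continuum edge does depend on those phases. For weak quenches, it becomes a topological marker only when combined with the direction of the quench or with a second subsystem size.

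The ballistic results are derived within mean-field theory from the long-time properties stated in Sec.~\ref{sec:input}. They take the scaling limit before the large-$\tau$ expansion, and we have not estimated the rate at which this limit is reached. The logarithmic term is small. In the van Hove regime and in phase III, it is the only signature of $Q$ that we have found, whereas elsewhere the ring patterns provide one of order unity. The edge law for finite subsystems is established only to first order in the quench amplitude.

It would be useful to extend the edge law to strong quenches, and to learn how much of the ring pattern forms before pair breaking sets in. The derivation of Eq.~(\ref{eq:f}) requires only a smooth asymptotic precession axis and a velocity that is nonzero almost everywhere. It therefore also applies to other paired states with these properties.

\appendix

\section{Neighboring pseudospins and dephasing}\label{app:transport}

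Let $\vex y_\kb(t)=\mathcal R_\kb(t)\vex y_\kb(0)$, where $\vex y_\kb(0)$ is real, continuous inside the disk, and square integrable. We show that, for fixed $\kap$ and almost every $\kb$,
\begin{equation}\label{eq:transport}
\vex y_{\kb+\kap/t}(t)=e^{(\kap\cdot\vex v_\kb)[\bh_\kb(t)]}\,\vex y_\kb(t)+o(1),
\end{equation}
where $[\vex a]$ denotes the matrix of the map $\vex y\mapsto\vex a\times\vex y$.

Write $\partial=\kap\cdot\nabla_\kb$. Differentiating $\partial_t\bh=\vex h\times\bh+\boldsymbol\delta$ with respect to $\kb$ gives
\begin{multline}
\frac d{dt}\big[\mathcal R^{-1}(\bh\times\partial\bh)\big]=\mathcal R^{-1}\big[\partial\vex h-(\bh\cdot\partial\vex h)\bh\big]\\
+\mathcal R^{-1}\big[\boldsymbol\delta\times\partial\bh+\bh\times\partial\boldsymbol\delta\big].
\end{multline}
The left side is the derivative of a bounded vector, and the last term tends to zero by (i). The first term on the right therefore has zero time average. By (ii), the bounded vector $\vex a(t)=\mathcal R^{-1}\partial\vex h$ has the time average $\bar{\vex a}=(\kap\cdot\vex v_\kb)\hat{\vex m}_\kb$. The azimuthal part of $\vex v_\kb$ vanishes, as stated in Eq.~(\ref{eq:defs}), because $\bh\cdot(\hat z\times\vex h)=\partial_t\hat b^z+o(1)$.

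For $0\le t'\le t$, let $\mathcal X(t')=\mathcal R_\kb^{-1}(t')\mathcal R_{\kb+\kap/t}(t')$. It obeys $d\mathcal X/dt'=t^{-1}[\vex a(t')]\mathcal X+O(t^{-2})$, so
\begin{multline}
e^{-[\bar{\vex a}]}\mathcal X(t)-1\\
=\frac1t\int_0^tdt'\,e^{-t'[\bar{\vex a}]/t}\,[\vex a(t')-\bar{\vex a}]\,\mathcal X(t')+O(t^{-1}).
\end{multline}
The primitive of $\vex a-\bar{\vex a}$ is $o(t)$ uniformly on $[0,t]$. The other two factors are rotations with derivatives $O(1/t)$. Integration by parts then shows that the right side is $o(1)$. Equation~(\ref{eq:transport}) follows, since $\mathcal R_\kb(t)\hat{\vex m}_\kb=\bh_\kb(t)+o(1)$ and $\vex y_\kb(0)$ is continuous.

To prove dephasing, choose an orthonormal frame orthogonal to $\bh_\kb(t)$ by parallel transport along rays from $\kb=0$. This frame is Lipschitz in $\kb$, uniformly in $t$. Let $\zeta_\kb$ be the complex transverse component of $\vex y_\kb$ in it. Equation~(\ref{eq:transport}) reads $\zeta_{\kb+\kap/t}=e^{i\kap\cdot\vex v_\kb}\zeta_\kb+o(1)$.

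Consider $T_j=\int_\kb\varphi_t\,\zeta^j$ for $j=1,2$. Here $\varphi_t(\kb)$ is a fixed bounded function, compactly supported inside the disk, times a function that is bounded and Lipschitz uniformly in $t$. Shifting $\kb\to\kb+\kap/t$ changes $\varphi_t$ by $o(1)$ in the $L^1$ norm. Hence
\begin{equation}
T_j=\int_\kb\varphi_t\,\zeta^j\,e^{ij\kap\cdot\vex v_\kb}+o(1).
\end{equation}
Averaging over a Gaussian distribution of $\kap$ of width $\Sigma$ gives
\begin{equation}
\limsup_{t\to\infty}|T_j|\le\mathrm{const}\times\int_\kb e^{-j^2\Sigma^2v^2/2}.
\end{equation}
Since $v\ne0$ almost everywhere, the right side vanishes as $\Sigma\to\infty$. The restriction on the support can be dropped, because $|\zeta_\kb|\le|\vex y_\kb(0)|$ is square integrable. This is the dephasing used in Sec.~\ref{sec:ballistic}. The case $j=1$ also shows that $\vex y_\kb(t)-[\vex y_\kb(0)\cdot\hat{\vex m}_\kb]\bh_\kb(t)$ tends weakly to zero in $L^2$.

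\section{Distribution function}\label{app:gamma}

This appendix recovers the distribution function of Refs.~\cite{PRB,PRA} in a form common to the three phases. The Lax vector is
\begin{equation}
\begin{aligned}
L^{x,y}(u)&=\sqrt u\int\frac{\sqrt\eps\,s^{x,y}(\eps)}{\eps-u}\,d\eps,\\
L^z(u)&=\frac1{2g_f}+\int\frac{\eps\,s^z(\eps)}{\eps-u}\,d\eps.
\end{aligned}
\end{equation}
By Eq.~(\ref{eq:EOM}), it obeys $\dot{\vex L}=\vex h\times\vex L$, with $\vex h$ evaluated at $\kb=(\sqrt u,0)$. Thus $\vex L^2(u)$ is conserved. At $t=0$, Eq.~(\ref{eq:init}) gives
\begin{equation}
2\vex L(u)=\big(-\Delta_i\sqrt u\,I(u),\;0,\;\beta-\xi_i(u)I(u)\big).
\end{equation}
In particular, $2Z_0=2L^z(0)=\beta+\mu_iI(0)$.

On the band, $\vex L(\eps+i0)=\vex P+i\pi\eps\,\vex s$. The real vector $\vex P$ obeys the same equation of motion as $\vex s$, with initial value $I_PE_i\vex s+\beta\hat z/2$. It is square integrable, and
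\begin{equation}\label{eq:P}
\begin{aligned}
4\vex P^2&=(\xi_iI_P-\beta)^2+\Delta_i^2\eps I_P^2,\\
\vex P^2-4(\vex P\cdot\vex s)^2&=\beta^2\Delta_i^2\eps/(4E_i^2).
\end{aligned}
\end{equation}

Take a sequence of times tending to infinity along which $\bh$ converges to some $\bh_*$. By Appendix~\ref{app:transport}, $\vex s$ and $\vex P$ converge weakly to $\gamma\bh_*/2$ and $\lambda\bh_*$, where $\lambda=\vex P(0)\cdot\hat{\vex m}$. Let $\vex L_*$ be the Lax vector built from $\gamma\bh_*/2$. Off the band, $\vex L\to\vex L_*$ pointwise, so $\vex L_*^2=\vex L^2$. The Hilbert transform is bounded on $L^2$, so the boundary value of $\vex L_*$ is the weak limit $(\lambda+i\pi\eps\gamma/2)\bh_*$. Therefore
\begin{equation}\label{eq:match}
\Big(\lambda+\frac{i\pi\eps\gamma}2\Big)^2=\vex P^2-\frac{\pi^2\eps^2}4+2\pi i\eps\,\vex P\cdot\vex s.
\end{equation}
The imaginary part is $\lambda\gamma=2\vex P\cdot\vex s$, and the real part is $\lambda^2=\vex P^2-\pi^2\eps^2(1-\gamma^2)/4$. Eliminating $\lambda$ gives
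\begin{equation}
(1-\gamma^2)\big(\vex P^2+\pi^2\eps^2\gamma^2/4\big)=\vex P^2-4(\vex P\cdot\vex s)^2.
\end{equation}
Together with Eq.~(\ref{eq:P}), this is Eq.~(\ref{eq:gamma}).

Equation~(\ref{eq:match}) also gives $\gamma^2=2(|\vex L^2|-\re\vex L^2)/(\pi\eps)^2$ at $u=\eps+i0$. This is real analytic on $(0,\Lambda)$, because $I(\eps+i0)$ is analytic there and $\vex L^2\neq0$.

\section{Linear response}\label{app:linear}

In the frame rotating at frequency $2\mu$, write $\Delta(t)=\Delta+\delta_1-i\delta_2$. Write the deviation of $\vex s(\eps)$ from its initial value as $x\,\hat{\vex e}+y\,\hat y$, with $\hat{\vex e}=(\xi,0,-\Delta k)/E$. To first order, Eq.~(\ref{eq:EOM}) becomes
\begin{equation}
\dot x=-2Ey-k\delta_2,\qquad\dot y=2Ex+k\xi\delta_1/E,
\end{equation}
with $x=y=0$ at $t=0$. We take the Laplace transform, with $p=-i\ww+0$. Since $p^2+4E^2=(\eps-u_+)(\eps-u_-)$,
\begin{equation}\label{eq:x}
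x=-k\,\frac{p\delta_2+2\xi\delta_1}{p^2+4E^2}=-k\sum_\pm\frac{r_\pm}{\eps-u_\pm},
\end{equation}
where the $r_\pm$ are independent of $\eps$ and $r_++r_-=\delta_1$.

Number conservation, $\int d\eps\,kx/E=0$, gives $r_+I(u_+)+r_-I(u_-)=0$. The real part of the self-consistency condition gives
\begin{equation}
\frac{\delta_1}g+\frac{\beta\Delta}p=-\!\int\! d\eps\,\frac{k\xi x}E=\frac{\delta_1}g+\sum_\pm r_\pm\,\xi(u_\pm)I(u_\pm).
\end{equation}
Solving these two equations, we find
\begin{equation}\label{eq:r}
r_\pm=\pm\frac{2\beta\Delta}{p\,(u_+-u_-)\,I(u_\pm)}.
\end{equation}
The function $I$ has no zeros off the band. Indeed, $\im I$ has the sign of $\im u$, and for real $u$ outside the band the integrand of Eq.~(\ref{eq:I}) has a fixed sign. The poles of Eq.~(\ref{eq:x}) at $\ww=\pm2E$ give the precession in Eq.~(\ref{eq:phase}).

In real space, Eq.~(\ref{eq:FS}) reads
\begin{equation}\label{eq:real}
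F_A=4nV_A+4\int_Ad^2r\int_Ad^2r'\,\big(|\Phi|^2-G^2\big),
\end{equation}
with
\begin{equation}\label{eq:corr}
\begin{aligned}
G(\rho)&=\int\frac{d\eps}{4\pi}\,\big(s^z+\tfrac12\big)J_0(k\rho),\\
\Phi(\rho)&=\int\frac{d\eps}{4\pi}\,s^-J_1(k\rho).
\end{aligned}
\end{equation}
We denote the initial values by $G_0$ and $\Phi_0$. Since $\Phi_0$ is real, $y$ does not enter Eq.~(\ref{eq:real}) at first order. Using $\delta s^x=x\xi/E$ and $\delta s^z=-x\Delta k/E$, we obtain $\delta F_A=\int d\eps\,\mathcal K_A\,kx/E$, with the kernel of Eq.~(\ref{eq:kernel}). Equations~(\ref{eq:x}) and (\ref{eq:r}) then give
\begin{equation}
\delta F_A(p)=-\frac{2\beta\Delta}p\,\frac{H(u_+)-H(u_-)}{u_+-u_-}.
\end{equation}
Twice the real part is Eq.~(\ref{eq:spec}).

For a disk of radius $R$, the two terms of $\mathcal K_A/V_A$ involve the convolutions of $s^-_\kb$ and $s^z_\kb+\frac12$ with the probability density $J_1^2(qR)/(\pi q^2)$. As $R\to\infty$, these convolutions stay bounded and converge pointwise inside the cutoff. The first is divided by $k$, so we also need its gradient for $k<\sqrt\Lambda/2$. The smooth part of $s^-_\kb$ gives a bounded, convergent gradient. The jump at the cutoff gives a term $O(1/R)$, because the density is $O(1/R)$ for $q\ge\sqrt\Lambda/2$. Hence
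\begin{equation}
\frac{\mathcal K_A}{V_A}\to\frac2\pi\Big[\frac{\xi s^x}k+\Delta\big(s^z+\tfrac12\big)\Big]=\frac{2\Delta}\pi\Big(\frac12-\frac\xi E\Big)
\end{equation}
boundedly on $0\le\eps<\Lambda$. Since $\xi/E=-\sigma$ at $\eps=0$, this proves Eq.~(\ref{eq:large}).

For a small subsystem, we expand the Bessel functions. With $G_0\simeq n$ and $\Phi_0\simeq-\Delta\rho/(8\pi g)$, we find
\begin{equation}
\mathcal K_A(0)-\mathcal K_A(\eps)\simeq\frac{2\Delta\eps}\pi\Big(\frac1{32\pi g}+\frac n4\Big)\!\int_A\!d^2r\!\int_A\!d^2r'\rho^2.
\end{equation}
The relative error is $O(L_A^2)$, uniformly in $\eps$. Integrating with $\int d\eps\,\eps/E=2/g$ gives Eq.~(\ref{eq:smallA}).

\begin{thebibliography}{99}
\bibitem{BC} S. L. Braunstein and C. M. Caves, Phys. Rev. Lett. \textbf{72}, 3439 (1994).
\bibitem{RMP} L. Pezz\`e, A. Smerzi, M. K. Oberthaler, R. Schmied, and P. Treutlein, Rev. Mod. Phys. \textbf{90}, 035005 (2018).
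\bibitem{Hauke} P. Hauke, M. Heyl, L. Tagliacozzo, and P. Zoller, Nat. Phys. \textbf{12}, 778 (2016).
\bibitem{Pappalardi} S. Pappalardi, A. Russomanno, A. Silva, and R. Fazio, J. Stat. Mech. (2017) 053104.
\bibitem{Ferro} F. Ferro and M. Fagotti, arXiv:2503.21905.
\bibitem{Pezze} L. Pezz\`e, M. Gabbrielli, L. Lepori, and A. Smerzi, Phys. Rev. Lett. \textbf{119}, 250401 (2017).
\bibitem{Read} N. Read and D. Green, Phys. Rev. B \textbf{61}, 10267 (2000).
\bibitem{PRB} M. S. Foster, M. Dzero, V. Gurarie, and E. A. Yuzbashyan, Phys. Rev. B \textbf{88}, 104511 (2013).
\bibitem{PRL} M. S. Foster, V. Gurarie, M. Dzero, and E. A. Yuzbashyan, Phys. Rev. Lett. \textbf{113}, 076403 (2014).
\bibitem{PRA} Y. Liao and M. S. Foster, Phys. Rev. A \textbf{92}, 053620 (2015); arXiv:1506.05833.
\bibitem{VL} S. Varrone and Y. Liao, \textit{Quantum Fisher information in a quenched $p+ip$ superfluid}, arXiv:2608.21164.
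\bibitem{YTA} E. A. Yuzbashyan, O. Tsyplyatyev, and B. L. Altshuler, Phys. Rev. Lett. \textbf{96}, 097005 (2006).
\bibitem{CC} P. Calabrese and J. Cardy, J. Stat. Mech. (2005) P04010.
\bibitem{Parez} G. Parez, R. Bonsignori, and P. Calabrese, arXiv:2010.09794; arXiv:2106.13115.
\bibitem{Yamashika} S. Yamashika, F. Ares, and P. Calabrese, arXiv:2310.18160; arXiv:2403.04486.
\bibitem{VK} A. F. Volkov and Sh. M. Kogan, Sov. Phys. JETP \textbf{38}, 1018 (1974).
\bibitem{YDGF} E. A. Yuzbashyan, M. Dzero, V. Gurarie, and M. S. Foster, Phys. Rev. A \textbf{91}, 033628 (2015).
\end{thebibliography}

\end{document}
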